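\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the remainder in Ramanujan-like expansions]{On the Remainder in the Ramanujan-like Expansion of Niebur's Poincar\'e Series}
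\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, L\"obrich, Ono, and Rolen described divisors of modular forms on $\Gamma_0(N)$ by means of harmonic Maass functions $j_{N,n}(z)$, and gave a ``Ramanujan-like'' expansion of these functions with remainder $O(n)$. We show, for every $N$ and $z$, that the remainder is $O(n^{65/96+\eps})$. We also prove an asymptotic formula for its mean square. This gives the optimal exponent $1/2$ for almost all $n$, although the bound $O(\sqrt n)$ turns out to be false. The pointwise bound uses a new estimate for the second moment of a Hecke eigenvalue over Maass forms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $e(w):=e^{2\pi iw}$, $q:=e(\tau)$, and $\Theta:=q\frac{d}{dq}$, and let $j(\tau)=q^{-1}+744+\cdots$ be Klein's modular invariant. For $n\geq0$, let $j_n(\tau)$ be the polynomial in $j(\tau)$ of the form $q^{-n}+O(q)$. Asai, Kaneko, and Ninomiya \cite{AKN} proved that
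$$
\sum_{n\geq0}j_n(z)q^n=-\frac{\Theta(j(\tau))}{j(\tau)-j(z)}.
$$
Thus the $j_n(z)$ are the coefficients of a weight $2$ form with a pole at $z$, a fact which Bruinier, Kohnen, and Ono \cite{BKO} applied to divisors of modular forms.

Bringmann, Kane, L\"obrich, Ono, and Rolen \cite{BKLOR} carried this theory over to $\Gamma_0(N)$. The coefficients of their weight $2$ polar harmonic Maass forms are Niebur's Poincar\'e series \cite{Niebur}
\begin{equation}\label{jdef}
j_{N,n}(z):=2\pi\sqrt n\lim_{s\to1^+}\sum_{M\in\Gamma_\infty\backslash\Gamma_0(N)}e(-n\re(Mz))\im(Mz)^{\frac12}I_{s-\frac12}(2\pi n\im(Mz)),
\end{equation}
where $\Gamma_\infty$ is the stabilizer of $i\infty$. To locate a divisor one needs the growth of $j_{N,n}(z)$ in $n$. Define the {\it remainder}
\begin{equation}\label{Rdef}
R_{N,n}(z):=j_{N,n}(z)-\sum_{\substack{M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(N)\\ |cz+d|^2\leq n}}e^{-2\pi inMz}.
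\end{equation}
Grouped by the value of $|cz+d|^2$, the sum in \eqref{Rdef} is the ``Ramanujan-like'' expansion of \cite{BKLOR}, modelled on the Hardy--Ramanujan formula for $1/E_6$ \cite{HR}. Theorem 1.1 (4) of \cite{BKLOR} states that $R_{N,n}(z)=O_z(n)$. The generating function of the $j_{N,n}(z)$ has since been studied for general Fuchsian groups by Bringmann, Jorgenson, and Smajlovi\'c \cite{BJS}, but we know of no improvement of this estimate. We save a power of $n$, and we determine the size of the remainder on average.

\begin{theorem}\label{main}
For all $N\in\N$ and $z\in\H$, the following hold:
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For every $\eps>0$, we have
$$
R_{N,n}(z)=O_{N,z,\eps}\left(n^{\frac{65}{96}+\eps}\right).
$$
\item There is a constant $C_N(z)>0$, given in \eqref{Cdef}, such that as $X\to\infty$
$$
\sum_{n\leq X}|R_{N,n}(z)|^2\sim C_N(z)X^2.
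$$
\item We have $\limsup_{n\to\infty}|R_{N,n}(z)|/\sqrt n=\infty$.
\end{enumerate}
\end{theorem}

\noindent
{\it Four Remarks.}

\noindent
(1) By Theorem \ref{main} (2), for $B\geq1$ only $O_{N,z}(X/B^2)$ integers $n\leq X$ satisfy $|R_{N,n}(z)|>B\sqrt n$. It also shows that the exponent $\frac12$ is exact in mean square.

\smallskip\noindent
(2) We expect that $R_{N,n}(z)\ll n^{1/2+\eps}$ for every $n$, but we do not prove this. In Proposition \ref{spectral} each Maass cusp form enters with $\sqrt n$ times its $n$th coefficient, so the question is tied to the Ramanujan--Petersson conjecture. Under that conjecture, our proof gives the exponent $\frac23$ in place of $\frac{65}{96}=\frac23+\frac1{96}$.

\smallskip\noindent
(3) With $\sigma_k(n):=\sum_{d\mid n}d^k$, one has $j_{1,n}=j_n+24\sigma_1(n)$ (see Section 3.1 of \cite{BKLOR}). Hence the expansion of $j_n(z)$ has the secondary term $-24\sigma_1(n)$, which exceeds the remainder by a power of $n$.

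\smallskip\noindent
(4) The spectral treatment of sums of $e(n\re(Mz))$ goes back to Bykovski\u{\i} \cite{Byk}, Good \cite{Good}, and Hejhal \cite{Hejhal}. The difficulty here is that the frequency $n$ is as large as the number of terms. For part (2) we use the equidistribution of closed horocycles, which Marklof and Vinogradov \cite{MV} applied to the statistics of the points $\re(Mz)$.

\medskip

Let $\mathcal N_N(T)$ be the set of weight $0$ Maass newforms $f$ of level $N$ and trivial character whose eigenvalue $\frac14+t_f^2$ satisfies $|t_f|\leq T$, and let $\lambda_f(n)$ be their Hecke eigenvalues. Theorem \ref{main} (1) depends on the size of $\sum_f|\lambda_f(n)|^2$. Up to factors $(nT)^\eps$, Kuznetsov's formula bounds this sum by $T^2+n^{1/2}$, and the theorem of Kim and Sarnak \cite{Kim} bounds it by $T^2n^{7/32}$. These two estimates would lead to the exponent $\frac{87}{128}$. (Sarnak and Tsimerman \cite{ST} meet the same obstacle for sums of Kloosterman sums.) The next result improves on both when $n^{5/64}<T<n^{7/48}$.

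\begin{theorem}\label{moment}
If $m\leq n$ are positive integers and $1\leq T\leq n^{1/6}$, then
$$
\sum_{f\in\mathcal N_N(T)}|\lambda_f(m)|^2\ll_{N,\eps}n^{\frac3{13}+\eps}\,T^{\frac{24}{13}}.
$$
\end{theorem}

\noindent
{\it Two Remarks.}

\noindent
(1) The proof applies two known ideas to symmetric fourth powers. One is the Landau--Serre method of bounding a Rankin--Selberg coefficient by a sum over a short interval. The other is the positivity of Rankin--Selberg coefficients summed over pairs from a family. Lichtman and Pascadi \cite{LP} used this positivity for density theorems at a fixed place, in the spirit of the large sieve of Duke and Kowalski \cite{DK}.

\smallskip\noindent
(2) We must also limit how many forms share a symmetric fourth power. For this we use a linear relation among the $\lambda_f(p^k)$, much as Duke \cite{Duke} did to count forms of weight one.

\medskip

We return to divisors. Let $e_{N,z}:=2/\#\mathrm{Stab}_z(\Gamma_0(N))$, and for a cusp $\rho$ let $j_{N,n}(\rho)$ be the constant term of $j_{N,n}$ at $\rho$. With the smaller remainder, the contribution of the cusps can be separated from the error term.

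\begin{corollary}\label{divisors}
Let $f\neq0$ be a meromorphic modular form on $\Gamma_0(N)$, and write $-\Theta(f)/f=\sum_na(n)q^n$. Then
$$
a(n)=\sum_{z\in\Gamma_0(N)\backslash\H}e_{N,z}\ord_z(f)\sum_{\substack{M\in\Gamma_\infty\backslash\Gamma_0(N)\\|cz+d|^2\leq n}}e^{-2\pi inMz}+\sum_\rho\ord_\rho(f)j_{N,n}(\rho)+O\left(n^{\frac{65}{96}+\eps}\right),
$$
where $z$ runs over fixed representatives and $\rho$ over the cusps of $X_0(N)$.
\end{corollary}

\begin{example}
The only zero of $E_4$ is at $(-1+\sqrt{-3})/2$, whose orbit consists of the points $(-b+\sqrt{-3})/(2\lambda)$ with $b^2\equiv-3\pmod{4\lambda}$. So the coefficients of $-\Theta(E_4)/E_4$ satisfy
$$
a(n)=\sum_{\lambda\leq n}e^{\frac{\pi\sqrt3n}{\lambda}}\sum_{\substack{b\bmod 2\lambda\\ b^2\equiv-3\bmod 4\lambda}}e\left(\frac{nb}{2\lambda}\right)+O\left(n^{\frac{65}{96}+\eps}\right).
$$
The error has order $\sqrt n$ in mean square, but it is not $O(\sqrt n)$.
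\end{example}

Section \ref{sec:spectral} gives the spectral expansion of a smoothed remainder. In Section \ref{sec:sym} we study symmetric powers and prove Theorem \ref{moment}, Theorem \ref{main} (1), and Corollary \ref{divisors}. The other two parts of Theorem \ref{main} are proved in Section \ref{sec:mean}.

\section{The spectral expansion of the remainder}\label{sec:spectral}

Implied constants may depend on $N$, $\eps$, $A$, the points of $\H$ under consideration, the parameter $Y$ below, and fixed cutoff functions. The value of $\eps>0$ may change from line to line.

\subsection{Maass forms}
Put $\Gamma:=\Gamma_0(N)/\{\pm1\}$, $d\mu:=dx\,dy/y^2$, and $\vol:=\frac\pi3[\SL_2(\Z):\Gamma_0(N)]$. Apart from the constants, the spectrum of $\Gamma\backslash\H$ consists of an orthonormal basis $(u_j)$ of cusp forms and of the Eisenstein series $E_\rho(\cdot,\frac12+it)$. We abbreviate
$$
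\int\Phi(u)\,du:=\sum_j\Phi(u_j)+\frac1{4\pi}\sum_\rho\int_\R\Phi\left(E_\rho\left(\cdot,\tfrac12+it\right)\right)dt.
$$
The eigenvalue of $u$ is $\frac14+t_u^2$. Here $t_u$ is real, except for finitely many cusp forms with $it_u\in[-\frac14,\frac14]$. For $m\neq0$, we write the $m$th Fourier term of $u(x+iy)$ as
$$
\sqrt{\cosh(\pi t_u)}\,\nu_u(m)\sqrt y\,K_{it_u}(2\pi|m|y)e(mx).
$$
We quote the following standard estimates.

\begin{lemma}\label{standard}
For $T,X\geq1$, $n\in\N$, and complex numbers $a_m$, we have $\#\mathcal N_N(T)\ll T^2$ and
\begin{align}
\int_{|t_u|\leq T}|u(z)|^2du&\ll T^2,\label{weyl}\\
\int_{|t_u|\leq T}|\nu_u(-n)|^2du&\ll(nT)^\eps\left(T^2+n^{\frac12}\right),\label{kuz}\\
\int_{|t_u|\leq T}|\nu_u(-n)|^2du&\ll(nT)^\eps\Big(T+\sum_{N'\mid N}\ \sum_{\ell\mid\gcd(n,N)}\ \sum_{f\in\mathcal N_{N'}(T)}|\lambda_f(n/\ell)|^2\Big),\label{tonew}\\
\int_{|t_u|\leq T}\Big|\sum_{m\leq X}a_m\nu_u(\pm m)\Big|^2du&\ll X^\eps\left(T^2+X\right)\sum_{m\leq X}|a_m|^2,\label{sieve}\\
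\sum_{f\in\mathcal N_N(T)}\Big|\sum_{m\leq X}a_m\lambda_f(m)\Big|^2&\ll(XT)^\eps\left(T^2+X\right)\sum_{m\leq X}|a_m|^2.\label{sieve2}
\end{align}
\end{lemma}

The first claim is Weyl's law, \eqref{weyl} is Proposition 7.2 of \cite{Iwaniec}, and \eqref{kuz} is Kuznetsov's estimate (see Section 16.5 of \cite{IK}). The bound \eqref{tonew} combines the orthonormal basis in Section 5 of \cite{BM}, the upper bound of \cite{HL} for the first coefficient of a newform, and the bound $\nu_u(-n)\ll(nT)^\eps$ for Eisenstein series, which follows from their explicit expansions \cite{Young}. The large sieve \eqref{sieve} is Theorem 2 of \cite{DI}. It implies \eqref{sieve2} by the lower bound of \cite{IwSmall} for the first coefficient.

\subsection{The smoothed $R_{N,n}(z)$}
It is useful to make the truncation independent of $z$. For $Y>0$, set
$$
R_n(z;Y):=j_{N,n}(z)-\sum_{\substack{M\in\Gamma_\infty\backslash\Gamma\\ n\im(Mz)\geq Y}}e(-nMz).
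$$
This function of $z$ is $\Gamma$-invariant, and $R_{N,n}(z)=R_n(z;\im(z))$.

Fix $Y$, and fix a smooth $\varphi\geq0$ with support in $[0,1]$ and integral $1$. For $0<\delta\leq1$, let
$$
\varphi_\delta(v):=\frac1\delta\varphi\left(\frac{v-Y}\delta\right),\qquad P_{n,1,\delta}(z):=\int\varphi_\delta(v)R_n(z;v)\,dv.
$$
Only terms with $Y\leq n\im(Mz)\leq Y+\delta$ contribute to $R_n(z;Y)-P_{n,1,\delta}(z)$, and each of them is $O(1)$. The ellipse $|cz+d|^2\leq x$ contains $\pi x/\im(z)+O(1+x^{1/3})$ lattice points, by the classical estimate of Sierpi\'nski and Landau. Therefore
\begin{equation}\label{smootherror}
R_n(z;Y)=P_{n,1,\delta}(z)+O\left(\delta n+n^{\frac13}\right).
\end{equation}

For $1\leq s\leq2$, define
$$
g_s(v):=2\pi\sqrt v\,I_{s-\frac12}(2\pi v),\qquad k_s(v):=2\sqrt v\,K_{s-\frac12}(2\pi v),\qquad G_s:=g_s+k_s,
$$
so that $g_1(v)=2\sinh(2\pi v)$ and $G_1(v)=e^{2\pi v}$. With $\chi(v):=\int_v^\infty\varphi_\delta$, put
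$$
\psi=\psi_{s,\delta}:=\chi g_s-(1-\chi)k_s=g_s-(1-\chi)G_s.
$$
Uniformly in $s$, $\delta$, and $v>0$, we have
\begin{equation}\label{psibound}
(v\partial_v)^b\psi(v)\ll_b\delta^{-b}v^se^{-v}.
\end{equation}
For $s>1$ we may thus form the absolutely convergent series
$$
P_{n,s,\delta}(z):=\sum_{M\in\Gamma_\infty\backslash\Gamma}\psi(n\im(Mz))e(-n\re(Mz)).
$$
The part coming from $(1-\chi)G_s$ is a finite sum, so \eqref{jdef} shows that $P_{n,s,\delta}(z)\to P_{n,1,\delta}(z)$ as $s\to1^+$.

Finally, let $W_t(v):=\sqrt vK_{it}(2\pi v)$ and
$$
b_s(t,v):=\sqrt{\cosh(\pi t)}\,\frac{G_s'(v)W_t(v)-G_s(v)W_t'(v)}{t^2+\left(s-\frac12\right)^2},\qquad h_{s,\delta}(t):=\int\varphi_\delta(v)b_s(t,v)\,dv,
$$
\begin{equation}\label{hdef}
h(t):=b_1(t,Y)=e^{2\pi Y}\sqrt{\cosh(\pi t)}\,\frac{2\pi W_t(Y)-W_t'(Y)}{\frac14+t^2}.
\end{equation}

\begin{lemma}\label{hlemma}
Let $t\in\R\cup i[-\frac14,\frac14]$, $1\leq s\leq2$, $0<\delta\leq1$, and $A\geq0$. Then $h(t)\ll(1+|t|)^{-3/2}$ and
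\begin{align}
h_{s,\delta}(t)&\ll(1+|t|)^{-\frac32}(1+\delta|t|)^{-A},\label{hbound}\\
h_{s,\delta}(t)-h(t)&\ll(1+|t|)^{-\frac32}\big(s-1+\delta(1+|t|)\big).\label{hdiff}
\end{align}
For fixed $s>1$ and $\delta$, the function $h_{s,\delta}^2$ is even and holomorphic in $|\im(t)|<s-\frac12$, decays rapidly in closed substrips, and vanishes at $t=\frac i2$.
\end{lemma}

\begin{proof}
The bounds are clear for $|t|\leq1$. For real $|t|\geq1$ and $Y\leq v\leq Y+1$, we use
$$
K_{it}(2\pi v)=\frac12\sum_\pm\Gamma(\mp it)(\pi v)^{\pm it}\sum_{k\geq0}\frac{(\pi v)^{2k}}{k!\,(1\pm it)_k},\qquad|\Gamma(it)|^2=\frac\pi{t\sinh(\pi t)}.
$$
This gives $b_s(t,v)=|t|^{-3/2}\sum_\pm v^{\pm it}w_\pm(s,t,v)$, where $w_\pm$ and each of its derivatives in $s$ and $v$ are bounded uniformly in $t$. The bound for $h$ follows. Repeated integration by parts yields \eqref{hbound}, and the mean value theorem yields \eqref{hdiff}. In a horizontal strip the same argument loses only a fixed power of $|t|$. The remaining claims follow from the definition, since $W_t$ is even and entire in $t$ and $\cosh(\frac{\pi i}2)=0$.
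\end{proof}

\begin{proposition}\label{spectral}
For $1\leq s\leq2$ and $0<\delta\leq1$, we have the absolutely convergent expansion
$$
P_{n,s,\delta}(z)=\sqrt n\int\overline{\nu_u(-n)}\,h_{s,\delta}(t_u)\,u(z)\,du.
$$
\end{proposition}

\begin{proof}
First let $s>1$. The functions $g_s$ and $k_s$ solve $g''=(4\pi^2+s(s-1)v^{-2})g$. Hence the Laplacian of $P_{n,s,\delta}$ is a multiple of $P_{n,s,\delta}$ plus a Poincar\'e series whose test function has compact support. By \eqref{psibound}, the smooth function $P_{n,s,\delta}$ and its Laplacian are bounded, so its spectral expansion converges pointwise (Theorems 4.7 and 7.3 of \cite{Iwaniec}). Unfolding shows that $P_{n,s,\delta}$ is orthogonal to the constants, and that
$$
\langle P_{n,s,\delta},u\rangle=\sqrt n\,\overline{\nu_u(-n)}\sqrt{\cosh(\pi t_u)}\int_0^\infty\psi(v)W_{t_u}(v)\frac{dv}{v^2}.
$$
Since $W_t''=(4\pi^2-(\frac14+t^2)v^{-2})W_t$, for $g\in\{g_s,k_s\}$ we have
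$$
(g'W_t-gW_t')'=\left(t^2+\left(s-\tfrac12\right)^2\right)\frac{gW_t}{v^2}.
$$
For $t=t_u$, the expression $g'W_t-gW_t'$ vanishes at $0$ if $g=g_s$, and at $\infty$ if $g=k_s$. Thus, for $w>0$,
$$
\sqrt{\cosh(\pi t)}\left(\int_0^wg_sW_t\frac{dv}{v^2}-\int_w^\infty k_sW_t\frac{dv}{v^2}\right)=b_s(t,w).
$$
Integrating against $\varphi_\delta(w)$ proves the claim for $s>1$. By \eqref{weyl}, \eqref{kuz}, and \eqref{hbound}, dominated convergence allows us to let $s\to1^+$.
\end{proof}

\section{Symmetric powers and the proofs of Theorems \ref{moment} and \ref{main} (1)}\label{sec:sym}

\subsection{Rankin--Selberg coefficients in short intervals}
Let $f\in\mathcal N_N(T)$. If $p\mid N$, then $|\lambda_f(p^k)|\leq1$. If $p\nmid N$, then $\lambda_f(p)=\alpha_{f,p}+\alpha_{f,p}^{-1}$ is real, and $1\leq|\alpha_{f,p}|\leq p^{7/64}$ by Appendix 2 of \cite{Kim}. In particular, $\alpha_{f,p}$ is real whenever $|\alpha_{f,p}|>1$.

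The lifts $\Sym^2f$ and $\Sym^4f$ are automorphic \cite{GJ,Kim}. They are both cuspidal unless $f$ is of dihedral, tetrahedral, or octahedral type \cite{KS}. In those cases $\Sym^2f$ becomes a sum of unitary Hecke characters after a solvable base change, so all $|\alpha_{f,p}|$ equal $1$. Let $\mathcal N^*(T)$ consist of the $f\in\mathcal N_N(T)$ which are of none of these types and have real $t_f$. We denote the Dirichlet coefficients of $L(s,\Sym^rf)$ by $A_{r,f}(k)$.

\begin{lemma}\label{short}
Let $r\in\{2,4\}$ and $d:=(r+1)^2$. Suppose that $\mathcal F\subset\mathcal N^*(T)$ consists of $J$ forms with pairwise non-isomorphic $r$th symmetric powers. Then, for $x,Q,T\geq1$,
$$
\sum_{\substack{\gcd(k,N)=1\\|\log(k/x)|\leq1/Q}}\Big|\sum_{f\in\mathcal F}A_{r,f}(k)\Big|^2\ll(QT)^\eps\left(\frac{Jx}Q+J^2Q^{\frac{d-1}2}+J^2T^{\frac d2}\right).
$$
\end{lemma}

\begin{proof}
Let $D_{f,g}(s)=\sum_kA_{f,g}(k)k^{-s}$ be $L(s,\Sym^rf\times\Sym^rg)$ with the Euler factors at $p\mid N$ removed. For $p\nmid N$, Cauchy's identity gives $A_{f,g}(p^a)=\sum_\kappa s_\kappa(f)s_\kappa(g)$. Here $\kappa$ runs over the partitions of $a$, and $s_\kappa(f)\in\R$ is the Schur polynomial in the Satake parameters of $\Sym^rf$ at $p$. The partition with one part gives $s_\kappa(f)=A_{r,f}(p^a)$. By multiplicativity, for $\gcd(k,N)=1$ the number $\sum_{f,g\in\mathcal F}A_{f,g}(k)$ is a sum of squares of real numbers, one of which is $\sum_fA_{r,f}(k)$.

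Choose $\omega\in C_c^\infty(\R)$ with $\omega\geq0$ everywhere and $\omega\geq1$ on $[-1,1]$, and set $\widehat\omega(s):=\int\omega(v)e^{sv}dv$. By Mellin inversion, the sum in the lemma is at most
\begin{equation}\label{mellin}
\sum_{f,g\in\mathcal F}\frac1{2\pi iQ}\int_{\re(s)=2}D_{f,g}(s)x^s\,\widehat\omega\left(\frac sQ\right)ds.
\end{equation}

We use the following standard properties of $L(s,\Sym^rf\times\Sym^rg)$ (see the summary in \cite{LP}). It has polynomial growth in vertical strips, and it is entire except for a simple pole at $s=1$ when $f=g$. Its conductor is $O_N(1)$. Its gamma factor is $\prod_\mu\Gamma_\R(s+i\mu)$, where $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$ and $\mu$ runs over the $d$ numbers
$$
(r-2a)t_f+(r-2b)t_g\in[-8T,8T]\qquad(0\leq a,b\leq r).
$$
Its inverse Euler factors at $p\mid N$ are polynomials in $p^{-s}$ of degree at most $d$ with coefficients $O_N(1)$. By Li's theorem \cite{Li}, its residue and the sum of the absolute values of the terms of its Dirichlet series on $\re(s)=1+\eps$ are $O(T^\eps)$.

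Move the contour in \eqref{mellin} to $\re(s)=-\eps$. The poles contribute $O(T^\eps Jx/Q)$. On the new line, apply the functional equation and expand the Dirichlet series and the inverse Euler factors. Each of the $J^2$ integrals is then $\ll T^\eps\sup_{\xi>0}|\mathcal I(\xi)|$, where
$$
\mathcal I(\xi):=\frac1Q\int_\R\gamma(t)\,\xi^{it}\,\widehat\omega\left(\frac{-\eps+it}Q\right)dt,\qquad\gamma(t):=\prod_\mu\frac{\Gamma_\R(1+\eps-it-i\mu)}{\Gamma_\R(-\eps+it+i\mu)}.
$$
For $|t|\leq16T$ we have $\gamma(t)\ll T^{d/2+d\eps}$, so this range contributes $O(T^{d/2+d\eps})$ to $\mathcal I(\xi)$. On an interval $U\leq\pm t\leq2U$ with $U\geq16T$, Stirling's formula gives
$$
\gamma(t)=c_\pm e^{i\Phi(t)}\prod_\mu|t+\mu|^{\frac12+\eps}\cdot\left(1+O\left(U^{-1}\right)\right),\qquad\Phi(t):=-\sum_\mu(t+\mu)\log\frac{|t+\mu|}{2\pi e}.
$$
All $t+\mu$ have the same sign, so $|\Phi''|\asymp U^{-1}$. The factor $\widehat\omega$ has size and total variation $O((1+U/Q)^{-A})$ on the interval. By the second derivative test, the interval contributes
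$$
\ll Q^{-1}U^{\frac{d+1}2+d\eps}(1+U/Q)^{-A},
$$
uniformly in $\xi$. The sum over dyadic $U$ is $O(Q^{(d-1)/2+d\eps})$, which proves the lemma.
\end{proof}

\subsection{Forms with the same symmetric fourth power}

\begin{lemma}\label{fibres}
There is a set $\mathcal E\subset\mathcal N^*(T)$ with $\#\mathcal E\ll T^{9/5+\eps}$ such that, for each $f\in\mathcal N^*(T)\setminus\mathcal E$, only $O(T^\eps)$ forms $g\in\mathcal N^*(T)$ satisfy $\Sym^4g\cong\Sym^4f$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $\mathcal P$ be the set of primes in $(T^{1/5},2T^{1/5}]$; none of them divides $N$. Define polynomials $U_k$ by $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, so that $\lambda_f(p^k)=U_k(\lambda_f(p))$ for $p\in\mathcal P$.

The zeros of $U_2$ correspond to $\theta=\frac\pi3,\frac{2\pi}3$, where $U_{10}=U_4=-1$. The zeros of $U_4$ correspond to $\theta=\frac{k\pi}5$ with $1\leq k\leq4$, where $U_{10}=1$. So $w:=U_{10}-2U_4$ equals $1$ at all six points. Hence there are absolute constants $B,c>0$ such that $w\geq-B$ on $\R$, and $w(x)\geq\frac12$ for all real $x$ with $U_4(x)=0$ or $|U_2(x)|<c$.

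Call $p\in\mathcal P$ {\it good} for $f$ if $\lambda_f(p^4)\neq0$ and $|\lambda_f(p^2)|\geq c$. Let $\mathcal E$ be the set of $f$ with fewer than $\#\mathcal P/(4B+2)$ good primes. For $f\in\mathcal E$,
$$
\sum_{p\in\mathcal P}\left(\lambda_f\left(p^{10}\right)-2\lambda_f\left(p^4\right)\right)\geq\left(\frac12-\frac{B+\frac12}{4B+2}\right)\#\mathcal P=\frac{\#\mathcal P}4.
$$
Since $p^{10}\ll T^2$, the large sieve \eqref{sieve2} gives $\#\mathcal E\ll T^{2+\eps}/\#\mathcal P\ll T^{9/5+\eps}$.

Now let $f\notin\mathcal E$, suppose that $\Sym^4g\cong\Sym^4f$, and let $p$ be good for $f$. Put $a:=\alpha_{f,p}^2+\alpha_{f,p}^{-2}$ and $b:=\alpha_{g,p}^2+\alpha_{g,p}^{-2}$. Comparing Satake parameters gives $\{a,a^2-2\}=\{b,b^2-2\}$. If $a\neq b$, then $a=b^2-2$ and $b=a^2-2$. Subtracting gives $a+b=-1$, and so $\lambda_f(p^4)=a^2+a-1=0$, which is excluded. Hence $a=b$, and
$$
A_{2,g}(p)=A_{2,f}(p)=\lambda_f\left(p^2\right).
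$$

Let $\mathcal F$ be a set of $J$ such forms $g$ with pairwise non-isomorphic symmetric squares. There are $\gg T^5(\log T)^{-25}$ products $k$ of $25$ distinct good primes, and they lie in $(T^5,2^{25}T^5]$. Each satisfies $|\sum_{g\in\mathcal F}A_{2,g}(k)|\geq c^{25}J$. Applying Lemma \ref{short} with $r=2$, $Q=1$, and $O(1)$ values of $x$, we find that
$$
J^2T^5(\log T)^{-25}\ll T^\eps\left(JT^5+J^2T^{\frac92}\right).
$$
It follows that $J\ll T^\eps$. Finally, by Theorem 4.1.2 of \cite{Ram}, two forms with the same symmetric square are twists of one another. The twisting character has order at most $2$ and is unramified outside $N$, which leaves $O_N(1)$ choices.
\end{proof}

\subsection{Proofs of Theorems \ref{moment} and \ref{main} (1)}

\begin{proof}[Proof of Theorem \ref{moment}]
Put $\beta_f:=\prod_{p^a\|m,\,p\nmid N}|\alpha_{f,p}|^a\leq n^{7/64}$. As $|\lambda_f(m)|\leq\sigma_0(m)\beta_f$, it suffices to bound $\sum_f\beta_f^2$. All but $O(1)$ of the forms outside $\mathcal N^*(T)$ have $\beta_f=1$. So these forms and those in $\mathcal E$ contribute
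$$
\ll T^2+T^{\frac95+\eps}n^{\frac7{32}}\ll n^{\frac3{13}+\eps}T^{\frac{24}{13}}.
$$

By Lemma \ref{fibres} and the divisor bound, the other forms can be divided into $O(n^\eps)$ sets $\mathcal F$ with two properties. The symmetric fourth powers in $\mathcal F$ are pairwise non-isomorphic, and the integer
$$
m_1:=\prod_{\substack{p^a\|m,\ p\nmid N\\|\alpha_{f,p}|>1}}p^a
$$
is the same for all $f\in\mathcal F$. For $p\mid m_1$, the Satake parameters $\alpha_{f,p}^{\pm4},\alpha_{f,p}^{\pm2},1$ of $\Sym^4f$ are positive. The coefficient $A_{4,f}(p^{3a})$ is the sum of all monomials of degree $3a$ in them, so $A_{4,f}(m_1^3)\geq\beta_f^{12}$.

Apply Lemma \ref{short} with $r=4$, $x=m_1^3\leq n^3$, and $Q:=(n^3/T^2)^{1/13}\geq T^{16/13}$, and keep only the term $k=m_1^3$. Since $J\ll T^2$, we obtain
$$
\Big(\sum_{f\in\mathcal F}\beta_f^{12}\Big)^2\ll n^\eps\left(\frac{T^2n^3}Q+T^4Q^{12}+T^{4+\frac{25}2}\right)\ll n^\eps T^4Q^{12}.
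$$
H\"older's inequality now gives
\[
\sum_{f\in\mathcal F}\beta_f^2\leq J^{\frac56}\Big(\sum_{f\in\mathcal F}\beta_f^{12}\Big)^{\frac16}\ll n^\eps T^2Q=n^{\frac3{13}+\eps}T^{\frac{24}{13}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
We claim that, for all $T\geq1$,
\begin{equation}\label{combined}
\frac1T\int_{|t_u|\leq T}|\nu_u(-n)|^2du\ll(nT)^\eps\left(T+n^{\frac{17}{48}}\right).
\end{equation}
For $T\geq n^{7/48}$ this follows from \eqref{kuz}. For $T\leq n^{7/48}$ it follows from \eqref{tonew} and Theorem \ref{moment}, because $\frac3{13}+\frac{11}{13}\cdot\frac7{48}=\frac{17}{48}$.

Take $Y=\im(z)$ and $\delta=n^{-1/3}$. Split the expansion in Proposition \ref{spectral} into the ranges $T\leq1+|t_u|<2T$ with $T=1,2,4,\dots$. By Cauchy--Schwarz, \eqref{weyl}, \eqref{hbound}, and \eqref{combined},
$$
P_{n,1,\delta}(z)\ll\sqrt n\sum_T(nT)^\eps\,\frac{T^{\frac12}+n^{\frac{17}{96}}}{1+\delta T}\ll n^{\frac23+\eps}+n^{\frac{65}{96}+\eps}.
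$$
The error in \eqref{smootherror} is $O(n^{2/3})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{divisors}]
By Theorems 1.1--1.3 of \cite{BKLOR}, the difference between $a(n)$ and
$$
\sum_ze_{N,z}\ord_z(f)j_{N,n}(z)+\sum_\rho\ord_\rho(f)j_{N,n}(\rho)
$$
is the $n$th coefficient of a weight $2$ cusp form, and hence is $O(n^{1/2+\eps})$. It remains to insert Theorem \ref{main} (1).
\end{proof}

\section{Proof of Theorem \ref{main} (2) and (3)}\label{sec:mean}

For part (3) we need the mean square of the remainder summed over several points.

\begin{proposition}\label{meansquare}
Fix $Y>0$ and $z_1,\dots,z_m\in\H$, and write $D(F):=\sum_{a=1}^mF(z_a)$. Then
$$
\lim_{X\to\infty}\frac1{X^2}\sum_{n\leq X}|D(R_n(\cdot;Y))|^2=\frac{2I}{\pi\vol},\qquad\text{where }I:=\int|D(u)|^2h(t_u)^2du.
$$
\end{proposition}

\begin{proof}
The integral $I$ converges by \eqref{weyl} and Lemma \ref{hlemma}. For a real $V\in C_c^\infty(0,\infty)$, let
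$$
\|a_n\|_X^2:=\sum_{n\geq1}V\left(\frac nX\right)^2\frac{|a_n|^2}{n^2},\qquad c_V:=\int_0^\infty V(r)^2\frac{dr}r.
$$
It suffices to show that
\begin{equation}\label{goal}
\lim_{X\to\infty}\|D(R_n(\cdot;Y))\|_X^2=\frac{4c_VI}{\pi\vol}.
\end{equation}
Indeed, we may then approximate $r\mathbf 1_{(1/2,1]}(r)$ from above and below by nonnegative $V$, and sum over dyadic intervals. Put $\delta:=X^{-\eta}$ and $s:=1+\delta$, where $0<\eta<\frac12$ is a small constant to be chosen.

\smallskip\noindent
{\it Step 1: Smoothing.} Let $\delta_0:=X^{-2/3}$. By \eqref{smootherror}, we have $\|D(R_n(\cdot;Y)-P_{n,1,\delta_0})\|_X\ll X^{-1/6}$. For $1+|t|\asymp T$, Lemma \ref{hlemma} gives
$$
h_{1,\delta_0}(t)-h_{s,\delta}(t)\ll T^{-\frac32}\min\left(\delta T,\frac1{1+\delta_0T}\right).
$$
We insert Proposition \ref{spectral}, and in each dyadic range we apply the dual form of \eqref{sieve} together with \eqref{weyl}. This yields
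$$
\|D(P_{n,1,\delta_0}-P_{n,s,\delta})\|_X\ll X^\eps\sum_T\left(1+\frac T{\sqrt X}\right)T^{-\frac12}\min\left(\delta T,\frac1{1+\delta_0T}\right)\ll X^\eps\left(\delta^{\frac12}+X^{-\frac16}\right).
$$
This tends to $0$ if $\eps$ is small in terms of $\eta$. So we may replace $R_n(\cdot;Y)$ by $P_{n,s,\delta}$ in \eqref{goal}.

\smallskip\noindent
{\it Step 2: An integral over a closed horocycle.} Let $G:=\mathrm{PSL}_2(\R)$, with the Haar measure that projects to $d\mu$. With $\psi=\psi_{s,\delta}$, define functions on $\H$ and on $\Gamma\backslash G$ by
$$
\Psi(\xi+iv):=\int_0^\infty V(r)\psi(rv)e(-r\xi)\frac{dr}r,\qquad F(g):=\sum_{a=1}^m\sum_{M\in\Gamma}\Psi\left(g^{-1}Mz_a\right).
$$
By \eqref{psibound} and integration by parts, for $A\in\N$ we have
$$
\partial_\xi^{b_1}(v\partial_v)^{b_2}\Psi\ll_{b_1,b_2}\delta^{-b_2-A}v^s(1+|\xi|+v)^{-A}.
$$
Differentiating $F$ along the Lie algebra amounts to applying to $\Psi$ the vector fields $\partial_\xi$, $\xi\partial_\xi+v\partial_v$, and $(\xi^2-v^2)\partial_\xi+2\xi v\partial_v$. After at most four such operations, the value at $w=\xi+iv$ is
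$$
\ll\delta^{-C}\left(\frac v{1+\xi^2+v^2}\right)^s\ll\delta^{-C}e^{-s\dist(i,w)},
$$
with an absolute constant $C$. The points of the orbit $\Gamma z_a$ are uniformly separated, so a hyperbolic ball of radius $\varrho$ with any center contains $O(e^\varrho)$ of them. As $s-1=\delta$, it follows that $F$ and its derivatives of order at most $4$ are $O(\delta^{-C-1})$ on all of $\Gamma\backslash G$.

Let $g_x\in G$ be the map $w\mapsto x+w/X$. Poisson summation over $\Gamma_\infty$ gives
$$
F(g_x)=\sum_{n\geq1}\frac1nV\left(\frac nX\right)D(P_{n,s,\delta})e(nx),\qquad\text{so}\qquad\|D(P_{n,s,\delta})\|_X^2=\int_0^1|F(g_x)|^2dx.
$$
We now use the effective equidistribution of closed horocycles (see Theorem 1 of \cite{Str}). It provides $\kappa=\kappa(N)>0$ such that, if $\Phi$ and its derivatives of order at most $4$ are bounded by $1$ on $\Gamma\backslash G$, then
$$
\int_0^1\Phi(g_x)\,dx=\frac1{\vol}\int_{\Gamma\backslash G}\Phi(g)\,dg+O\left(X^{-\kappa}\right).
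$$
Choosing $\eta<\kappa/(2C+2)$, we conclude that
\begin{equation}\label{horo}
\|D(P_{n,s,\delta})\|_X^2=\frac1{\vol}\int_{\Gamma\backslash G}|F(g)|^2dg+o(1).
\end{equation}

\smallskip\noindent
{\it Step 3: The mean of $|F|^2$.} Unfolding gives
$$
\int_{\Gamma\backslash G}|F(g)|^2dg=\sum_{a,b=1}^m\sum_{M\in\Gamma}\mathcal K(z_a,Mz_b),\qquad\mathcal K(w,w'):=\int_G\Psi\left(g^{-1}w\right)\overline{\Psi\left(g^{-1}w'\right)}\,dg.
$$
Since $\Psi\in L^1(\H)\cap L^2(\H)$, the kernel $\mathcal K$ is a continuous integrable point-pair invariant. Its Selberg transform at $t\in\R$ is
$$
\widehat{\mathcal K}(t)=\int_\H\int_\H\Psi(w)\overline{\Psi(w')}\,\Omega_t(w,w')\,d\mu(w)\,d\mu(w'),
$$
where $\Omega_t$ is the spherical function. By 6.672.3 of \cite{GR},
$$
\Omega_t(\xi+iv,\xi'+iv')=\frac4\pi\cosh(\pi t)\int_\R W_t(|r|v)W_t(|r|v')e(r(\xi-\xi'))\frac{dr}{|r|}.
$$
By Cauchy--Schwarz, this integral converges absolutely with a bound independent of $v$ and $v'$, so we may interchange the integrations. We have $\int\Psi(\xi+iv)e(r\xi)d\xi=V(r)\psi(rv)/r$ for $r>0$, and this integral vanishes for $r<0$. Using the evaluation in the proof of Proposition \ref{spectral}, we get
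$$
\widehat{\mathcal K}(t)=\frac4\pi\cosh(\pi t)\int_0^\infty\frac{V(r)^2}{r^3}\left(\int_0^\infty\psi(rv)W_t(rv)\frac{dv}{v^2}\right)^2dr=\frac{4c_V}\pi h_{s,\delta}(t)^2.
$$
By Lemma \ref{hlemma}, this function is admissible in the pre-trace formula (Theorem 7.4 of \cite{Iwaniec}), and the constant eigenfunction contributes nothing. Hence
$$
\int_{\Gamma\backslash G}|F(g)|^2dg=\frac{4c_V}\pi\int|D(u)|^2h_{s,\delta}(t_u)^2du.
$$
As $X\to\infty$, the last integral tends to $I$ by Lemma \ref{hlemma} and dominated convergence. Together with \eqref{horo}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)} and {\rm(3)}]
Throughout, $Y=\im(z)$.

\noindent
(2) Proposition \ref{meansquare} for the single point $z$ gives the asymptotic formula with
\begin{equation}\label{Cdef}
C_N(z):=\frac6{\pi^2[\SL_2(\Z):\Gamma_0(N)]}\int|u(z)|^2h(t_u)^2du,
\end{equation}
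where $h$ is defined in \eqref{hdef}. The integrand is nonnegative. To see that $C_N(z)>0$, consider
$$
H(t):=\left|E_{i\infty}\left(z,\tfrac12+it\right)\right|^2h(t)^2\qquad(t\in\R).
$$
The meromorphic function $s\mapsto E_{i\infty}(z,s)$ is positive for $s>1$. The entire function $t\mapsto2\pi W_t(Y)-W_t'(Y)$ equals $2\pi e^{-2\pi Y}$ at $t=\frac i2$. So neither vanishes identically, and $H(t)>0$ for almost all $t$.

\noindent
(3) Suppose that $|R_n(z;Y)|\leq B\sqrt n$ for all $n$. Let $L$ be squarefree and coprime to $N$, and take for $D$ the Hecke operator evaluated at $z$,
$$
D(F):=\sum_{ad=L}\ \sum_{b=0}^{d-1}F\left(\frac{az+b}d\right).
$$
Since $\gcd(L,N)=1$, this operator may be applied to the test function of a Poincar\'e series at $i\infty$. Doing so in \eqref{jdef}, in the finite sum defining $R_n(\cdot;Y)$, and in $E_{i\infty}$, we find that
\begin{align*}
D(R_n(\cdot;Y))&=\sum_{d\mid\gcd(n,L)}d\,R_{nL/d^2}(z;Y),\\
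D\left(E_{i\infty}\left(\cdot,\tfrac12+it\right)\right)&=\sqrt L\,E_{i\infty}\left(z,\tfrac12+it\right)\prod_{p\mid L}2\cos(t\log p).
\end{align*}
The first expression has absolute value at most $B\sqrt{nL}\,\sigma_0(\gcd(n,L))$, and $\sigma_0(\gcd(n,L))^2$ has mean value $\prod_{p\mid L}(1+\frac3p)$. Keeping only the contribution of $E_{i\infty}$ in Proposition \ref{meansquare}, we obtain
$$
\int_\R H(t)\prod_{p\mid L}\big(2+2\cos(2t\log p)\big)\,dt\ll B^2\prod_{p\mid L}\left(1+\frac3p\right),
$$
with a constant independent of $L$. The left side is positive for $L=1$. By the Riemann--Lebesgue lemma, adjoining a sufficiently large prime to $L$ multiplies it by at least $\frac32$, while the right side grows by a factor of at most $\frac43$. Repeating this step gives a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} T. Asai, M. Kaneko, and H. Ninomiya, {\it Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli {\bf 46} (1997).
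\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, {\it The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. {\bf 25} (2015).
\bibitem{BJS} K. Bringmann, J. Jorgenson, and L. Smajlovi\'c, {\it On a generating function of Niebur--Poincar\'e series}, arXiv:2512.13167.
\bibitem{BKLOR} K. Bringmann, B. Kane, S. L\"obrich, K. Ono, and L. Rolen, {\it On divisors of modular forms}, Adv. Math. {\bf 329} (2018); arXiv:1609.08100.
\bibitem{BKO} J. Bruinier, W. Kohnen, and K. Ono, {\it The arithmetic of the values of modular functions and the divisors of modular forms}, Compos. Math. {\bf 140} (2004).
\bibitem{Byk} V. Bykovski\u{\i}, {\it Spectral decompositions of certain automorphic functions and their number-theoretic applications}, Zap. Nauchn. Sem. LOMI {\bf 134} (1984).
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, {\it Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. {\bf 70} (1982).
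\bibitem{Duke} W. Duke, {\it The dimension of the space of cusp forms of weight one}, Int. Math. Res. Not. (1995).
\bibitem{DK} W. Duke and E. Kowalski, {\it A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. {\bf 139} (2000).
\bibitem{GJ} S. Gelbart and H. Jacquet, {\it A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978).
\bibitem{Good} A. Good, {\it Local analysis of Selberg's trace formula}, Lecture Notes in Math. {\bf 1040}, Springer, 1983.
\bibitem{GR} I. Gradshteyn and I. Ryzhik, {\it Table of integrals, series, and products}, 7th ed., Academic Press, 2007.
\bibitem{HR} G. Hardy and S. Ramanujan, {\it On the coefficients in the expansions of certain modular functions}, Proc. Roy. Soc. London A {\bf 95} (1918).
\bibitem{Hejhal} D. Hejhal, {\it Roots of quadratic congruences and eigenvalues of the non-Euclidean Laplacian}, Contemp. Math. {\bf 53} (1986).
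\bibitem{HL} J. Hoffstein and P. Lockhart, {\it Coefficients of Maass forms and the Siegel zero}, Ann. of Math. {\bf 140} (1994).
\bibitem{IwSmall} H. Iwaniec, {\it Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. {\bf 56} (1990).
\bibitem{Iwaniec} H. Iwaniec, {\it Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{Kim} H. Kim, {\it Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 1 by D. Ramakrishnan and Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. {\bf 16} (2003).
\bibitem{KS} H. Kim and F. Shahidi, {\it Cuspidality of symmetric powers with applications}, Duke Math. J. {\bf 112} (2002).
\bibitem{Li} X. Li, {\it Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).
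\bibitem{LP} J. Lichtman and A. Pascadi, {\it Density theorems for $\mathrm{GL}_n$ via Rankin--Selberg $L$-functions}, arXiv:2408.13682.
\bibitem{MV} J. Marklof and I. Vinogradov, {\it Directions in hyperbolic lattices}, J. Reine Angew. Math. {\bf 740} (2018).
\bibitem{Niebur} D. Niebur, {\it A class of nonanalytic automorphic functions}, Nagoya Math. J. {\bf 52} (1973).
\bibitem{Ram} D. Ramakrishnan, {\it Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. {\bf 152} (2000).
\bibitem{ST} P. Sarnak and J. Tsimerman, {\it On Linnik and Selberg's conjecture about sums of Kloosterman sums}, Progr. Math. {\bf 270}, Birkh\"auser, 2009.
\bibitem{Str} A. Str\"ombergsson, {\it On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. {\bf 7} (2013), 291--328.
\bibitem{Young} M. Young, {\it Explicit calculations with Eisenstein series}, J. Number Theory {\bf 199} (2019).
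\end{thebibliography}

\end{document}
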